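\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop1}{Proposition}[subsection]
\newtheorem{lemma1}[prop1]{Lemma}
\newtheorem{corollary1}[prop1]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop1]{Remark}
\newtheorem{remarke}[theorem]{Remark}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\U{{\mathcal U}}
\def\Pinf{P_\infty}
\begin{document}
\title[Non-classical curves with many moduli]
{On non-classical curves\\ with many moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A curve of genus $g$ is {\it non-classical} if the gap sequence at its
general point is not $1,\ldots,g$. In each characteristic $p>0$ we construct
families of such curves whose number of moduli grows like $g^\gamma$, where
$\gamma=\log 2/\log p$ for odd $p$ and $\gamma=1/2$ for $p=2$. The number of
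genera obtained grows with the same exponent. In characteristic three we also
show that the curves of genus $3^e$ with a single Weierstrass point have at
least $2^{e-1}$ moduli.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Over the complex numbers, a curve of genus $g\ge 2$ has the gaps $1,\ldots,g$
at its general point, and it has at least $2g+2$ Weierstrass points. Both
statements fail in positive characteristic. Schmidt \cite{Sch} found curves
with a different generic gap sequence, now called {\it non-classical}. In
characteristic two the curve $y^2+y=x^{2g+1}$ has only one Weierstrass point
(cf.\ Laksov \cite{La}).

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$\M_g$ be the moduli space of curves of genus $g$ over $k$. Denote by
$\N_g\subseteq\M_g$ the locus of non-classical curves, and by
$\U_g\subseteq\M_g$ the locus of curves with exactly one Weierstrass point.
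This paper concerns the following problem: for fixed $p$, how large can these
loci be, and for how many genera is $\N_g$ non-empty?

One has $\N_g=\emptyset$ if $p>2g-2$ (see \cite{S-V}), and Komiya \cite{Ko}
determined the non-classical curves of genus three and four. In higher genus
the standard examples are
$$
y^q+y=x^m,\qquad m\mid q+1,\quad m\ge 3,
$$
with $q$ a power of $p$ (\cite{Sch}, \cite{G-V}). Others are found among
trigonal curves \cite{Ro} and among maximal curves over finite fields.
Weierstrass points on Artin--Schreier curves have been studied in \cite{V-M},
\cite{G} and \cite{G-S}. To our knowledge, no earlier construction of
non-classical curves in a fixed characteristic has a number of moduli that
grows like a power of $g$, or covers a positive power of $B$ among the genera
$g\le B$. We show that both things happen in every characteristic.

Fix a power $r\ge 3$ of $p$. Call a non-negative integer {\it thin} if all its
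digits in base $r$ are $0$ or $1$. Call a polynomial {\it thin} if all the
exponents occurring in it are thin. For $f\in k[x]$ of degree prime to $p$,
let $X_f$ be the non-singular model of
\begin{equation*}
y^r-y=f(x),\tag{$X_f$}
\end{equation*}
and let $\Pinf$ be its point at infinity. The exponents with at most two
non-zero digits give curves of the type studied by van der Geer and van der
Vlugt \cite{vG-vV}, which depend on $O(\log g)$ parameters. Here we allow any
number of non-zero digits.

\begin{theorem}\label{main}
Let $n$ be a positive thin integer with $e$ digits. Set $q=r^e$ and
$\delta=(q-1)/(r-1)$. Let $f$ be a thin polynomial of degree $rn+1$, so that
$X_f$ has genus $g=r(r-1)n/2$.
\begin{enumerate}
\item[(i)] $X_f$ is non-classical.
\item[(ii)] If $n=\delta$, the gaps at a general point of $X_f$ are
$$
jq+i,\qquad 0\le j\le r-2,\quad 1\le i\le (r-1-j)\delta .
$$
The Weierstrass points are $\Pinf$ and the zeros of
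$$
\psi:=\sum_{i=0}^{e}\bigl(D^{(r^{e-i})}f\bigr)^{r^i},
$$
where $D^{(j)}$ is the $j$th Hasse derivative with respect to $x$.
\item[(iii)] If $r=3$, $n=q/3$ and $c\in k^*$, then $X_{f+cx^2}$ is a
classical curve of genus $q$ whose only Weierstrass point is $\Pinf$.
\end{enumerate}
\end{theorem}

For a thin integer $n$, let $n^\flat$ be the integer obtained by reading the
digits of $n$ in base two. Counting isomorphism classes gives the following.

\begin{corollary}\label{cor}
Let $r=p$ if $p$ is odd and $r=4$ if $p=2$. Set $\gamma=\log 2/\log r$.
\begin{enumerate}
\item[(i)] If $n$ is a positive thin integer and $g=r(r-1)n/2$, then
$$
\dim\N_g\ge n^\flat-1>\tfrac14(2g)^\gamma-1 .
$$
\item[(ii)] For every $B\ge 1$, more than $\frac14(2B)^\gamma-1$ integers
$g\le B$ satisfy $\N_g\ne\emptyset$.
\item[(iii)] If $p=3$ and $g=3^e$ with $e\ge1$, then
$\dim\U_g\ge 2^{e-1}=\frac12 g^\gamma$.
\end{enumerate}
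\end{corollary}

\begin{remarke}
These are lower bounds, and they fall short of a determination of $\N_g$ and
$\U_g$. We do not know whether the exponent $\gamma$ is optimal, whether
$\N_g\neq\emptyset$ for all large $g$, or whether $\dim\U_g$ is unbounded when
$p\ge5$.
\end{remarke}

\section{Preliminaries}
We fix the following notation.
\begin{itemize}
\item Curves are projective, irreducible and non-singular over $k$.
\item $v_P$ is the valuation at a point $P$, and $\sim$ is linear equivalence.
\item For a divisor $D$, $L(D)$ is the space of functions $u$ with
${\rm div}(u)+D\ge0$, together with $0$.
\item $r\ge3$ is a power of $p$, $e\ge1$, $q=r^e$, and
$$
\delta=1+r+\ldots+r^{e-1}=\frac{q-1}{r-1}.
$$
Thus $\delta$ is the largest thin integer below $q$, and $r\delta+1=q+\delta$.
\end{itemize}

\subsection{Weierstrass points}\label{wp}
We recall some facts from \cite{Sch} and \cite{S-V}. Let $X$ be a curve of
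genus $g\ge2$ and $P\in X$. The {\it orders at $P$} are the $g$ integers
$$
0=j_0(P)<\ldots<j_{g-1}(P)\le 2g-2
$$
which occur as $v_P(\omega)$ for non-zero regular differentials $\omega$. The
gaps at $P$ are the integers $j_i(P)+1$. Outside a finite set, the orders form
a fixed sequence $\epsilon_0<\ldots<\epsilon_{g-1}$. The points with a
different sequence are the {\it Weierstrass points}. The curve is classical if
$\epsilon_i=i$ for all $i$. Hence $X$ is non-classical as soon as infinitely
many points $P$ admit a non-zero regular differential $\omega$ with
$v_P(\omega)\ge g$.

\subsection{Artin--Schreier curves}\label{as}
Let $f\in k[x]$ have degree $m$ prime to $p$. By \cite[Prop.~6.4.1]{Sti}, the
curve $X_f$ has the following properties.
\begin{enumerate}
\item[(a)] The map $x:X_f\to\mathbb P^1$ is Galois of degree $r$, with
automorphisms $y\mapsto y+a$, $a\in\mathbb F_r$. It is totally ramified at
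$\Pinf$ and unramified elsewhere. So $t=x-x(P)$ is a local parameter at every
point $P\neq\Pinf$.
\item[(b)] The polar divisors of $x$ and $y$ are $r\Pinf$ and $m\Pinf$.
\item[(c)] $2g=(r-1)(m-1)$ and ${\rm div}(dx)=(2g-2)\Pinf$.
\item[(d)] The space $V:=L((2g-2)\Pinf)$ has the basis
$$
x^iy^j,\qquad i\ge0,\quad 0\le j\le r-1,\quad ir+jm\le 2g-2 .
$$
\end{enumerate}
By (c), the regular differentials are the $u\,dx$ with $u\in V$. The orders at
a point $P\ne\Pinf$ are therefore the values $v_P(u)$ with $0\neq u\in V$.
Moreover $2g-2$ is an order at $\Pinf$.

There is a unique polynomial $G_f\in k[S,T]$ with $\deg_SG_f<q$ such that
$$
\sum_{i=0}^{e-1}f(x)^{r^i}=G_f(x,x^q).
$$
It is additive in $f$. For $P=(a,b)\in X_f\setminus\{\Pinf\}$ put
\begin{equation}\label{phi}
\varphi_P:=y-b^q+G_f(x,a^q).
\end{equation}
This function is not zero, because $y\notin k(x)$. Replacing $q$th powers by
their values at $P$ is the classical way of writing down the tangent line of
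the Hermitian curve. The point of the next lemma is that, for thin $f$, the
resulting function has a small pole.

\begin{lemma1}\label{freeze}
For every $P\ne\Pinf$ we have $v_P(\varphi_P)\ge q$. If $f$ is thin, then
$\deg_SG_f\le\delta$.
\end{lemma1}
\begin{proof}
Adding the equations $y^{r^{i+1}}-y^{r^i}=f^{r^i}$ for $0\le i<e$ gives
$y^q-y=G_f(x,x^q)$. Hence
$$
\varphi_P=(y-b)^q-\bigl(G_f(x,x^q)-G_f(x,a^q)\bigr).
$$
The second term is divisible by $x^q-a^q=(x-a)^q$ in $k[x]$. This proves the
first assertion.

The exponents of $S$ in $G_f$ are remainders modulo $q=r^e$ of integers
$jr^i$, where $j$ is an exponent of $f$. Multiplication by $r^i$ shifts the
digits of $j$, and reduction modulo $r^e$ deletes some of them. So these
remainders are thin when $f$ is thin, and they are at most $\delta$.
\end{proof}

\begin{corollary1}\label{equiv}
Let $f$ be thin of degree $m\le r\delta+1$, and let $P\ne\Pinf$. Then
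$\varphi_P\in L((r\delta+1)\Pinf)$. In particular there is an effective
divisor $E_P$ of degree $\delta$ with
$$
qP+E_P\sim(q+\delta)\Pinf .
$$
\end{corollary1}
\begin{proof}
Apply (b) and Lemma \ref{freeze} to (\ref{phi}).
\end{proof}

On a maximal curve over $\mathbb F_{q^2}$ an equivalence of this shape holds
with $E_P$ the Frobenius image of $P$. Fuhrmann and Torres \cite{F-T} use it
to read off orders of a linear system. We use Corollary \ref{equiv} in the
same way, but the coefficients of $f$ are now arbitrary elements of $k$.

\begin{prop1}\label{moduli}
Let $\Lambda$ be a finite set of positive integers, none divisible by $r$.
Suppose that $m:=\max\Lambda$ is prime to $p$ and that
$g:=(r-1)(m-1)/2\ge2$. Let
$$
A_\Lambda:=\Bigl\{\sum_{j\in\Lambda}a_jx^j : a_j\in k^*\Bigr\}.
$$
Then the curves $X_f$ with $f\in A_\Lambda$ form a constructible subset of
$\M_g$ of dimension at least $\#\Lambda-2$.
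\end{prop1}
\begin{proof}
Take the closure of $y^r-y=f(x)$ in the weighted projective plane with
coordinates $z,x,y$ of weights $1,r,m$. It meets $z=0$ only at the point
$y^r/x^m=a_m$. This is a smooth point of the plane, since $\gcd(r,m)=1$, and
the intersection there is transversal. The closures therefore form a smooth
projective family over $A_\Lambda$, and $f\mapsto X_f$ defines a morphism
$A_\Lambda\to\M_g$. It is enough to show that its fibres have dimension at
most two.

Fix a curve $X$. An isomorphism $X\cong X_f$ yields functions $x,y$ on $X$. By
(a) it also yields an embedding $\iota:\mathbb F_r\to{\rm Aut}(X)$ such that
$\iota(a)$ fixes $x$ and sends $y$ to $y+a$. The group ${\rm Aut}(X)$ is
finite, so there are finitely many possible $\iota$, and we may fix one of
them. Fix also one triple $(f_1,x_1,y_1)$ that induces $\iota$, and let
$(f,x,y)$ be any other.

The only fixed point of $\iota(\mathbb F_r)$ is the pole of $x$ and $y$, and
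also that of $x_1$ and $y_1$. The invariant functions which are regular
outside this point form the ring $k[x]=k[x_1]$. Hence $x_1=\alpha x+\beta$
with $\alpha\in k^*$ and $\beta\in k$. The function $y-y_1$ lies in the same
ring, so $y-y_1=h(x)$ for a polynomial $h$, and $r\deg h\le m$ by (b).
Therefore
\begin{equation}\label{iso}
f(x)=f_1(\alpha x+\beta)+h(x)^r-h(x).
\end{equation}

Let $Z$ be the variety of quadruples $(f,\alpha,\beta,h)$ satisfying
(\ref{iso}), with $f\in A_\Lambda$ and $r\deg h\le m$. Suppose that
$(f,\alpha,\beta,h)$ and $(\tilde f,\alpha,\beta,\tilde h)$ both lie in $Z$.
Then
$$
f-\tilde f=(h-\tilde h)^r-(h-\tilde h).
$$
If the right side is not zero, its degree is a multiple of $r$ (possibly $0$).
No such exponent occurs on the left. Thus $f=\tilde f$ and
$h-\tilde h\in\mathbb F_r$. The projection of $Z$ to the
$(\alpha,\beta)$-plane has finite fibres, and so $\dim Z\le2$.
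\end{proof}

\section{Proofs of Theorem 0.1 and Corollary 0.2}
Let $n$ and $f$ be as in Theorem \ref{main}, and set $m:=rn+1$. As $n$ is thin
with $e$ digits,
\begin{equation}\label{range}
q/r\le n\le\delta .
\end{equation}
Thus $m\le r\delta+1$ and Corollary \ref{equiv} applies. By (c) we have
$2g=r(r-1)n$. For a point $P=(a,b)\ne\Pinf$ we write $t:=x-a$.

\subsection{Case: $n$ arbitrary}
\begin{prop1}\label{p1}
At every point $P\ne\Pinf$ of $X_f$ we have
$$
j_{g-1}(P)\ge (r-2)(q-\delta)+(r-1)n-1\ge g .
$$
\end{prop1}
\begin{proof}
Set $l:=(r-1)n-(r-2)\delta-1$. By (\ref{range}),
$$
l\ge\frac{(r-1)q}{r}-\frac{(r-2)(q-1)}{r-1}-1=\frac{q-r}{r(r-1)}\ge0 .
$$
Consider $u:=t^l\varphi_P^{\,r-2}$. By Corollary \ref{equiv}, it is regular
outside $\Pinf$ and its pole order at $\Pinf$ is at most
$$
lr+(r-2)(r\delta+1)=r(r-1)n-2=2g-2 .
$$
So $0\ne u\in V$. Lemma \ref{freeze} gives $v_P(u)\ge l+(r-2)q$, which is the
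first inequality.

The second inequality is equivalent to
$$
(r-2)(q-\delta)-1\ge\tfrac12(r-2)(r-1)n .
$$
Since $r\ge3$ we have $q-\delta\ge(q+1)/2$. By (\ref{range}) we have
$(r-1)n\le q-1$. The left side minus the right side is therefore at least
$(r-2)-1\ge0$.
\end{proof}

By \S\ref{wp}, this proves Theorem \ref{main} (i).

\subsection{Case: $n=\delta$}
Let $\psi$ be the polynomial of Theorem \ref{main} (ii). Since
$m\equiv1\pmod p$, its summand with $i=e$ has degree $(m-1)q$. The other
summands have smaller degree. Hence $\psi\ne0$.

\begin{lemma1}\label{exact}
We have $v_P(\varphi_P)=q$ if and only if $\psi(a)\ne0$.
\end{lemma1}
\begin{proof}
The function $y-b$ vanishes at $P$ and satisfies
$(y-b)^r-(y-b)=f(a+t)-f(a)$. Its expansion in $k[[t]]$ is thus
$$
y-b=-\sum_{i\ge0}\bigl(f(a+t)-f(a)\bigr)^{r^i}.
$$
The coefficient of $t^q$ in this series is $-\psi(a)$. By (\ref{phi}),
$\varphi_P-y$ is a polynomial in $t$ of degree less than $q$. So the
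coefficient of $t^q$ in $\varphi_P$ is also $-\psi(a)$. The lower coefficients
vanish by Lemma \ref{freeze}.
\end{proof}

\begin{prop1}\label{p2}
Suppose that $n=\delta$. If $\psi(a)\ne0$, the orders at $P$ are
\begin{equation}\label{orders}
jq+i,\qquad 0\le j\le r-2,\quad 0\le i<(r-1-j)\delta .
\end{equation}
The zeros of $\psi$ and the point $\Pinf$ are Weierstrass points.
\end{prop1}
\begin{proof}
Let $i,j$ be as in (\ref{orders}). The pole order of $t^i\varphi_P^{\,j}$ is
at most
$$
\bigl((r-1-j)\delta-1\bigr)r+j(r\delta+1)=r(r-1)\delta-r+j\le 2g-2 .
$$
So these functions lie in $V$. Their number is
$\sum_{j=0}^{r-2}(r-1-j)\delta=g$.

If $\psi(a)\ne0$, then $v_P(t^i\varphi_P^{\,j})=jq+i$ by Lemma \ref{exact}.
These $g$ values are distinct because $i<(r-1)\delta<q$. They are therefore
all the orders at $P$. As $\psi\ne0$, (\ref{orders}) is the generic sequence,
and $\epsilon_{g-1}=(r-2)q+\delta-1$.

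If $\psi(a)=0$, then $v_P(t^{\delta-1}\varphi_P^{\,r-2})>\epsilon_{g-1}$, so
$P$ is a Weierstrass point. Finally
$$
2g-2-\epsilon_{g-1}=(q-r)+(q-\delta-1)>0 .
$$
Since $2g-2$ is an order at $\Pinf$, this too is a Weierstrass point.
\end{proof}

This proves Theorem \ref{main} (ii).

\begin{remark}
Take $r=3$ and $e=2$. For all $\lambda,\mu\in k$ the curve
$y^3-y=x^{13}+\lambda x^{10}+\mu x^4$ has genus $12$ and generic gap sequence
$1,\ldots,8,10,\ldots,13$.
\end{remark}

\subsection{Case: $r=3$, $n=q/3$}
Here $m=q+1$. Let $c\in k^*$ and $F:=f+cx^2$. The polynomial $F$ also has
degree $q+1$, so $X_F$ has genus $q$.

\begin{prop1}\label{p3}
At every point $P\ne\Pinf$ of $X_F$ the orders are $0,1,\ldots,q-1$.
\end{prop1}
\begin{proof}
By (d), the space $V$ has the basis
\begin{equation}\label{basis}
x^i\quad(0\le i<2q/3),\qquad\qquad x^iy\quad(0\le i<q/3).
\end{equation}
Since $2\cdot3^{e-1}<q$, we have
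$$
G_F=G_f+\sum_{i=0}^{e-1}c^{3^i}S^{2\cdot 3^i}.
$$
Lemma \ref{freeze} gives $\deg_SG_f\le(q-1)/2<2q/3$. Hence
$H(x):=b^q-G_F(x,a^q)$ has degree exactly $2q/3$, whatever the point
$P=(a,b)$. Applying Lemma \ref{freeze} to $F$, we get
$y\equiv H(x)\pmod{t^q}$.

The functions (\ref{basis}) are thus congruent modulo $t^q$ to polynomials in
$t$ of degrees $0,1,\ldots,q-1$. So the expansion map $V\to k[[t]]/(t^q)$ is
an isomorphism, and each of $0,1,\ldots,q-1$ is an order at $P$.
\end{proof}

It follows that $X_F$ is classical and that no point $P\ne\Pinf$ is a
Weierstrass point. At $\Pinf$ the order $2q-2>q-1$ occurs. This proves Theorem
\ref{main} (iii).

\begin{proof}[Proof of Corollary \ref{cor}]
The map $\nu\mapsto\nu^\flat$ is an increasing bijection from the thin
integers onto the non-negative integers. Hence
$$
\Lambda_n:=\{r\nu+1:\ \nu\text{ thin},\ 0\le\nu\le n\}
$$
consists of $n^\flat+1$ thin integers, none divisible by $r$.

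(i) By Theorem \ref{main} (i), every $X_f$ with $f\in A_{\Lambda_n}$ is
non-classical. Proposition \ref{moduli} then gives $\dim\N_g\ge n^\flat-1$. If
$n$ has $e$ digits, then $2g\le r(q-1)<r^{e+1}$ by (\ref{range}), and
$n^\flat\ge2^{e-1}$. Therefore
\begin{equation}\label{growth}
(2g)^\gamma<2^{e+1}\le4n^\flat .
\end{equation}

(ii) Let $n$ be the least thin integer with $r(r-1)n/2>B$. The $n^\flat-1$
smaller positive thin integers give distinct genera $g\le B$ with
$\N_g\ne\emptyset$. By (\ref{growth}), $n^\flat>\frac14(2B)^\gamma$.

(iii) Take $n=3^{e-1}$ and $\Lambda=\Lambda_n\cup\{2\}$, so that
$\#\Lambda=2^{e-1}+2$. By Theorem \ref{main} (iii), every $X_F$ with
$F\in A_\Lambda$ has a single Weierstrass point. Now apply Proposition
\ref{moduli}.
\end{proof}

\begin{remark}
The hypothesis that $f$ is thin cannot be dropped from Theorem \ref{main} (i).
By part (iii), adding the one monomial $x^2$ can make the curve classical.

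Thinness is also forced by the method. Suppose that $q<\deg f<2q$ and that no
exponent of $f$ is divisible by $r$. Then the integers $jr^i$, with $j$ an
exponent of $f$ and $0\le i<e$, are distinct, so nothing cancels in $G_f$. The
digit of $jr^i$ in position $e-1$ is the digit of $j$ in position $e-1-i$.
Hence $\deg_SG_f<2q/r$ holds only if $f$ is thin.
\end{remark}

\end{document}
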